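\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\newtheorem{remark}[theo]{Remark}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\trace}{Tr}

\title{Traces of Small Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\nu_\CC(k)$ be the largest number of distinct traces that the neighborhoods in a graph from a class $\CC$ can leave on $k$ vertices. The class is small if it has at most $n!\,c^n$ graphs on $n$ labeled vertices, for some constant $c$. Bonnet, Duron, Sylvester and Zamaraev showed that $\nu_\CC(k)=O(k\log k)$ for every hereditary small class, and conjectured that the truth is linear. We prove their conjecture:
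$$\nu_\CC(k)=O(k).$$
The same bound holds for every class whose weakly sparse transductions all have bounded expansion, and in particular for every class of bounded flip-width.

Both results follow from one theorem on hypergraphs, which says that a superlinear trace forces the links to encode a graph of large average degree. Its proof resembles in outline the approach of Alon, Moshkovitz and Solomon to the sparse Kruskal--Katona Theorem. We also show that the smallness assumption cannot be relaxed, and give two applications, one of which shortens adjacency labels for small classes from $O(\log^3 n)$ to $O(\log^2 n)$ bits.
\end{abstract}

\section{Introduction}\label{sec:intro}

Given a hypergraph $\FF$ and a set $I$ of its vertices, write $\FF_I=\{e\cap I : e\in\FF\}$ for the \emph{trace} of $\FF$ on $I$, and let $\trace(\FF,k)$ be the maximum of $|\FF_I|$ over all $I$ of size $k$. We study this function when $\FF$ consists of the neighborhoods in a graph. The \emph{neighborhood complexity} of a graph class $\CC$ is
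$$\nu_\CC(k)=\max_{G\in\CC}\ \max_{\substack{A\sub V(G)\\|A|=k}}\big|\{N(v)\cap A : v\in V(G)\}\big| .$$
By the Sauer--Perles--Shelah Lemma~\cite{Sa,Sh}, this function is either $2^k$ or bounded by a polynomial. The linear case is of special interest in structural graph theory. It includes the classes of bounded expansion~\cite{RSS} and those of bounded twin-width~\cite{BKRTW,Pr}.

A class is \emph{hereditary} if it is closed under isomorphism and induced subgraphs. It is \emph{small} if for some constant $c$ and every $n$ it has at most $n!\,c^n$ graphs on the vertex set $[n]$. Proper minor-closed classes are small~\cite{NSTW}, as are classes of bounded twin-width~\cite{BGKTW}, and there are hereditary small classes of unbounded twin-width~\cite{BGTT}. Smallness is only a counting assumption, and it is natural to ask how much structure it forces. After the Implicit Graph Conjecture was refuted by Hatami and Hatami~\cite{HH}, Bonnet, Duron, Sylvester and Zamaraev took up this question and proved the following.

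\begin{theo}[Bonnet--Duron--Sylvester--Zamaraev~\cite{BDSZ}]\label{th:bdsz}
Every hereditary small class $\CC$ satisfies $\nu_\CC(k)=O(k\log k)$.
\end{theo}

They conjectured that the logarithm can be removed, and their results imply this for \emph{weakly sparse} classes, meaning those that exclude some $K_{t,t}$ as a subgraph. The difficulty is symmetry. Many distinct traces on a set $A$ give many induced subgraphs, but up to $|A|!$ of them may be isomorphic, and the direct count pays for this with a logarithmic factor.

A parallel line of work replaces counting by logic. A \emph{transduction} of a class is obtained by coloring its graphs arbitrarily with a fixed number of colors, defining a new adjacency relation by a fixed first-order formula, and passing to induced subgraphs. The bound $\nu_\CC(k)\le k^{1+o(1)}$ holds for monadically stable classes~\cite{DEMMPT} and, more generally, whenever the class of all graphs is not a transduction of $\CC$~\cite{DMMPT}. The most general linear bound that we are aware of concerns merge-width, a parameter of Dreier and Toru\'nczyk~\cite{DT}.

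\begin{theo}[Bonamy--Geniet~\cite{BG}]\label{th:bg}
Every class $\CC$ of bounded merge-width satisfies $\nu_\CC(k)=O(k)$.
\end{theo}

\subsection{Our results}

Our main result settles the conjecture of~\cite{BDSZ}.

\begin{theo}[Main result]\label{th:main}
For every $c\ge1$ there is $K$ with the following property. If a hereditary class $\CC$ has at most $n!\,c^n$ graphs on $[n]$ for every $n$, then $\nu_\CC(k)\le Kk$ for every $k\ge1$.
\end{theo}

The same proof gives a linear bound under a logical assumption.

\begin{theo}\label{th:logic}
If every weakly sparse transduction of $\CC$ has bounded expansion, then $\nu_\CC(k)=O(k)$. In particular, this holds for every class of bounded flip-width.
\end{theo}

Flip-width was introduced by Toru\'nczyk~\cite{To}. It is bounded whenever merge-width is~\cite{DT}, so Theorem~\ref{th:logic} contains Theorem~\ref{th:bg}.

\paragraph{A theorem on sparse hypergraphs.}
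Alon, Moshkovitz and Solomon~\cite{AMS} bound the size of a hypergraph in terms of its traces as follows. They use the largest trace as a sparseness assumption, decompose the hypergraph into links, collect the shadows of the links, and compare the outcome with the trace on a random vertex subset. Our proof has a similar outline. Their sparse Kruskal--Katona Theorem loses a logarithmic factor, which we cannot afford, so we prove a shadow inequality with a constant loss under a different notion of sparseness.

Let $H$ be a bipartite graph with no isolated vertices. We say that a hypergraph $\FF$ \emph{encodes} $H$ if there are pairwise disjoint vertex sets $I,J,P$ and a family $B\sub\FF$ such that:
\begin{itemize}
\item the members of $B$ have pairwise distinct traces on $I\cup J$;
\item one side of $H$ is identified with a family of subsets of $I$, and the other with a subset of $P$;
\item for every edge $(\ell,j)$ of $H$ there are $z\in\FF$ and $b\in B$ with
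\begin{equation}\label{eq:witness}
b\cap I=\ell\qquad\text{and}\qquad (z\sd b)\cap(I\cup J\cup P)=\{j\}.
\end{equation}
\end{itemize}
We call $z$ the \emph{witness} of the edge, and $b$ its \emph{base}. For example, if $H$ has sides $I$ and $P$, then the hypergraph formed by the singletons of $I$ and the edges of $H$ encodes $H$, with $J=\emptyset$. We call $\FF$ \emph{$D$-sparse} if every graph $H$ that it encodes has at most $D|V(H)|$ edges.

\begin{theo}[Sparse hypergraphs have linear traces]\label{th:sparse}
For every integer $D\ge1$ there is $K=K(D)$ such that every $D$-sparse hypergraph $\FF$ satisfies $\trace(\FF,k)\le Kk$ for every $k\ge1$.
\end{theo}

Our next result shows that the constant $c$ in Theorem~\ref{th:main} cannot be allowed to grow, however slowly.

\begin{theo}\label{th:tight}
For every function $c(n)\to\infty$ there is a hereditary class $\CC$ that has at most $n!\,c(n)^n$ graphs on $[n]$ for all large $n$, and for which $\nu_\CC(k)/k$ is unbounded.
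\end{theo}

\paragraph{Applications.}
We give two consequences of Theorem~\ref{th:main}. The first finds a pair of near-twins in every graph of a small class.

\begin{prop}\label{pr:twins}
For every hereditary small class $\CC$ there is $C$ such that every graph in $\CC$ with at least two vertices has distinct vertices $x,x'$ with $|N(x)\sd N(x')|\le C$.
\end{prop}

The second concerns \emph{adjacency labeling}, where each vertex receives a binary string and a fixed decoder determines from two strings whether their vertices are adjacent.

\begin{prop}\label{pr:labels}
Let $\CC$ be a hereditary small class. The vertices of every $n$-vertex graph in $\CC$ can be ordered so that each neighborhood is a union of $O(\log n)$ intervals. Consequently, $\CC$ has adjacency labels of $O(\log^2n)$ bits.
\end{prop}

The corresponding bounds in~\cite{BDSZ} are $O(\log^2n)$ intervals and $O(\log^3n)$ bits. The new bound on the number of intervals is optimal already for cographs~\cite{CG}. The Small Implicit Graph Conjecture, which asks for labels of $O(\log n)$ bits, is not resolved here.

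\paragraph{Organization.}
Section~\ref{sec:sparse} proves Theorem~\ref{th:sparse}. We deduce Theorem~\ref{th:main} in Subsection~\ref{sec:small} and Theorem~\ref{th:logic} in Subsection~\ref{sec:logic}, and prove Theorem~\ref{th:tight} in Subsection~\ref{sec:tight}. The applications appear in Section~\ref{sec:apps}.

\paragraph{Proofs overview.}
To prove Theorem~\ref{th:sparse} we pass to a set of $n$ vertices that maximizes the ratio $K$ between the size of the trace and the number of vertices. We then group the edges by their traces on a random set of $n/\delta$ vertices, where $\delta$ is a large constant. By maximality there are at most $Kn/\delta$ groups, so most edges lie in large groups. Since the VC-dimension is bounded, a typical edge is within bounded distance of a center chosen for its group. After translation, the groups thus become links of bounded rank. Sparseness shows that only $O(n)$ links are large, and a shadow inequality shows that these links have $O(n)$ edges in total. The implied constants do not depend on $K$, so $K$ is bounded.

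To prove Theorem~\ref{th:main} we show that a graph from a small class cannot encode a dense graph $H$. Any subgraph of $H$ can be read off from an induced subgraph of comparable size. We fix a spanning tree of bounded degree in a dense part of $H$, which removes nearly all the symmetry, and add further edges in all possible ways. This produces too many labeled graphs.

\medskip\noindent
All graphs and hypergraphs are finite, hypergraphs have no repeated edges, and logarithms are binary. We make no attempt to optimize the constants.

\section{Sparse Kruskal--Katona for Links and Traces Upper Bound}\label{sec:sparse}

This section is devoted to Theorem~\ref{th:sparse}. We start with three observations about encodings. First, a witness $z$ determines its base, which is the only member of $B$ that agrees with $z$ on $I\cup J$. Hence $z\notin B$, and distinct edges of $H$ have distinct witnesses. Second, if $\FF$ encodes $H$ then it encodes every subgraph of $H$ without isolated vertices. Third, a trace of a $D$-sparse hypergraph is $D$-sparse, since each of its edges can be replaced by an edge of $\FF$ that induces it.

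Recall that the \emph{VC-dimension} of $\FF$ is the largest size of a set $S$ with $\FF_S=2^S$.

\begin{claim}\label{cl:vc}
A $D$-sparse hypergraph has VC-dimension at most $4D+1$.
\end{claim}
\begin{proof}
Suppose that $\FF_S=2^S$ with $|S|=2s$, and split $S$ into halves $I$ and $P$. Edges with traces $\{i\}$ as bases and edges with traces $\{i,j\}$ as witnesses, for $i\in I$ and $j\in P$, encode $K_{s,s}$. Thus $s^2\le 2Ds$, that is, $s\le 2D$.
\end{proof}

We use the following known bound.

\begin{lemma}[Haussler--Littlestone--Warmuth~\cite{HLW}]\label{le:hlw}
A hypergraph $\FF$ of VC-dimension at most $d$ has at most $d|\FF|$ unordered pairs of edges whose symmetric difference is a single vertex.
\end{lemma}

The next lemma supplies our decomposition. Its proof is the variance computation behind Haussler's packing lemma~\cite{Ha}; see also~\cite[Chapter~5]{Ma}.

\begin{lemma}\label{le:centers}
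Let $\FF$ be a nonempty hypergraph of VC-dimension at most $d$ on $n\ge1$ vertices, and let $\delta\ge2$. There are a set $I$ of $\lfloor n/\delta\rfloor$ vertices and a family $M\sub\FF$, containing exactly one edge with each trace in $\FF_I$, such that
$$\sum_{e\in\FF}|e\sd m(e)|\le 2d\delta|\FF| ,$$
where $m(e)$ is the member of $M$ that agrees with $e$ on $I$.
\end{lemma}
\begin{proof}
Put $\sigma=\lfloor n/\delta\rfloor<n$, and let $e$ be a uniformly random edge of $\FF$. Fix a set $S$ of $\sigma+1$ vertices, and put $w(f)=\Pr[e\cap S=f]$ for $f\in\FF_S$. For $i\in S$, let $e^i$ be uniformly random among the edges that agree with $e$ on $S\sm\{i\}$. Then
$$\sum_{i\in S}\Pr[i\in e\sd e^i]=\sum_{\{f,f'\}}\frac{2w(f)w(f')}{w(f)+w(f')}\le 2\sum_{\{f,f'\}}\min\{w(f),w(f')\},$$
where $\{f,f'\}$ ranges over the pairs in $\FF_S$ with $|f\sd f'|=1$. Applying Lemma~\ref{le:hlw} to the families $\{f : w(f)>\tau\}$ and integrating over $\tau>0$ shows that the last sum is at most $d\sum_f w(f)=d$. Hence the left-hand side is at most $2d$.

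Now let $I$ be a uniformly random $\sigma$-set, and let $e'$ be uniformly random among the edges that agree with $e$ on $I$. Averaging over $S$, we see that a uniformly random vertex outside $I$ lies in $e\sd e'$ with probability at most $2d/(\sigma+1)$. Therefore
$$\Ex|e\sd e'|\le \frac{2d(n-\sigma)}{\sigma+1}\le 2d\delta .$$
Fix $I$ for which this bound holds. In each group of edges with a common trace on $I$, choose a member whose average distance to the group is smallest. These members form $M$.
\end{proof}

Finally, we need a Ramsey-type fact. It is a form of the theorem of Balogh and Bollob\'as on unavoidable traces~\cite{BB}, and we prove it in Appendix~\ref{sec:aux}.

\begin{lemma}\label{le:ramsey}
For every $s\ge1$ there is $t=t(s)$ with the following property. Every hypergraph with at least $t$ edges has subfamilies $B_0\sub\LL_0$ with $|\LL_0|\le 2s+1$, and disjoint sets $J_0,P_0\sub\bigcup\LL_0$ with $|P_0|=s$, such that:
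\begin{enumerate}
\item the members of $B_0$ have distinct traces on $J_0$;
\item for every $j\in P_0$ there are $z\in\LL_0$ and $b\in B_0$ with $(z\sd b)\cap(J_0\cup P_0)=\{j\}$.
\end{enumerate}
\end{lemma}

\subsection{Shadows of links}\label{sec:shadows}

Throughout this subsection, $\FF$ is a $D$-sparse hypergraph on a set $V$ of $n$ vertices, $I\sub V$, and $r\ge1$ is an integer. Moreover, $M\sub\FF$ is any family whose members have distinct traces on $I$. The \emph{link} of $m\in M$ is the hypergraph
$$\LL(m)=\{y\sub V\sm I : |y|\le r,\ m\sd y\in\FF\}.$$
As in~\cite{AMS}, $\binom{\LL}{k}$ denotes the family of $k$-sets contained in an edge of $\LL$. Put
$$N_k=\sum_{m\in M}\bigg|\binom{\LL(m)}{k}\bigg| .$$
Every link contains the empty set, so $N_0=|M|$. The following inequality says that passing to the next lower shadow loses only a constant factor, up to an additive term linear in $n$.

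\begin{theo}[Sparse Kruskal--Katona for links]\label{th:skk}
For every $0\le k<r$ we have
$$N_{k+1}\le rN_k+9^rD\,(N_k+n).$$
\end{theo}
\begin{proof}
For each of the $N_k$ pairs $(m,Y)$ with $Y\in\binom{\LL(m)}{k}$, fix an edge $b(m,Y)\in\LL(m)$ containing $Y$. Call a triple $(m,Y,j)$ \emph{useful} if $j\notin b(m,Y)$ and $Y\cup\{j\}\in\binom{\LL(m)}{k+1}$. Without the first condition there would be at least $N_{k+1}$ such triples, and that condition excludes at most $rN_k$ of them. It therefore suffices to show that there are at most $9^rD(N_k+n)$ useful triples.

For each useful triple fix $z(m,Y,j)\in\LL(m)$ containing $Y\cup\{j\}$. Independently for each vertex of $V\sm I$, put it in $I'$, put it in $P$, or discard it, each with probability $1/3$. A useful triple \emph{survives} if $Y\sub I'$, $j\in P$, and all other vertices of $z(m,Y,j)\cup b(m,Y)$ are discarded. This event prescribes the outcome at no more than $2r$ vertices, so its probability is at least $9^{-r}$. Fix an outcome in which at least a $9^{-r}$ fraction of the useful triples survive.

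For a surviving triple consider the edges
$$b=m\sd b(m,Y)\qquad\text{and}\qquad z=m\sd z(m,Y,j)$$
of $\FF$. Within $I\cup I'\cup P$ they differ exactly at $j$. The trace of $b$ on $I\cup I'$ is $(m\cap(I\cup I'))\sd Y$. Its part in $I$ determines $m$, and then its part in $I'$ determines $Y$. So distinct pairs $(m,Y)$ give distinct traces on $I\cup I'$.

It follows that $\FF$ encodes the bipartite graph that joins $(m,Y)$ to $j$ for each surviving triple, with $I\cup I'$ in the role of $I$ and with $J=\emptyset$. This graph has at most $N_k+n$ vertices. Since $\FF$ is $D$-sparse, at most $D(N_k+n)$ triples survive, as required.
\end{proof}

\begin{coro}\label{co:total}
We have $\sum_{m\in M}|\LL(m)|\le C_1(|M|+n)$, where $C_1=(r+1)(r+9^rD)^r$.
\end{coro}
\begin{proof}
Theorem~\ref{th:skk} gives $N_{k+1}+n\le(r+9^rD)(N_k+n)$. Hence $N_k\le(r+9^rD)^r(|M|+n)$ for all $0\le k\le r$. The sum in the statement is at most $N_0+\dots+N_r$.
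\end{proof}

Next we show that few links are large. It is essential that the threshold $t$ below depends only on $D$, and not on $r$.

\begin{lemma}\label{le:few}
Let $t=t(2D)$ be given by Lemma~\ref{le:ramsey}. At most $C_2n$ members $m\in M$ satisfy $|\LL(m)|\ge t$, where $C_2=3^{(4D+1)r}$.
\end{lemma}
\begin{proof}
For each such $m$, apply Lemma~\ref{le:ramsey} to $\LL(m)$ with $s=2D$, obtaining $B_m,\LL_m,J_m,P_m$. The set $X_m=\bigcup\LL_m$ has at most $(4D+1)r$ vertices. Independently for each vertex of $V\sm I$, put it in $J$, put it in $P$, or discard it, each with probability $1/3$. We say that $m$ \emph{survives} if $J\cap X_m=J_m$ and $P\cap X_m=P_m$. This has probability at least $1/C_2$, so it suffices to show that the number $u$ of survivors is always at most $n$.

Let $B$ consist of the edges $m\sd b$, where $m$ survives and $b\in B_m$. Two of these with different $m$ differ on $I$, and two with the same $m$ differ on $J_m\sub J$. If $m$ survives and $j\in P_m$, take $z\in\LL_m$ and $b\in B_m$ as in Lemma~\ref{le:ramsey}. Both lie inside $X_m$, so
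$$\big((m\sd z)\sd(m\sd b)\big)\cap(I\cup J\cup P)=(z\sd b)\cap(J_m\cup P_m)=\{j\}.$$
Thus $\FF$ encodes the graph that joins $m\cap I$ to all of $P_m$ for each survivor $m$. This graph has $2Du$ edges and at most $u+n$ vertices. Therefore $2Du\le D(u+n)$, which gives $u\le n$.
\end{proof}

\subsection{Linear upper bound for traces}

\begin{proof}[Proof of Theorem~\ref{th:sparse}]
Put
$$d=4D+1,\qquad t=t(2D),\qquad \delta=4t,\qquad r=4d\delta ,$$
and let $C_1,C_2$ be as in Corollary~\ref{co:total} and Lemma~\ref{le:few}. All these numbers depend only on $D$. Let $K$ be the maximum of $|\FF_V|/|V|$ over nonempty vertex sets $V$. We will show that
\begin{equation}\label{eq:goal}
K\le\max\{\delta,\ 4C_1(C_2+1)\}.
\end{equation}
Assume that $K\ge\delta$. Replace $\FF$ by its trace on a set $V$ attaining the maximum, and put $n=|V|$. Then $\FF$ is still $D$-sparse, $|\FF|=Kn$, and $|\FF_I|\le K|I|$ for every nonempty $I\sub V$.

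By Claim~\ref{cl:vc} we may apply Lemma~\ref{le:centers}, obtaining $I$ and $M$. We have
\begin{equation}\label{eq:centers}
|M|=|\FF_I|\le\max\{1,K|I|\}\le Kn/\delta .
\end{equation}
The average of $|e\sd m(e)|$ over $e\in\FF$ is at most $r/2$. So at least half of the edges satisfy $|e\sd m(e)|\le r$, and for each of them $e\sd m(e)\in\LL(m(e))$. Hence
$$\sum_{m\in M}|\LL(m)|\ge Kn/2 .$$
By~\eqref{eq:centers}, the links with fewer than $t$ edges contribute at most $tKn/\delta=Kn/4$ to this sum. Let $M'\sub M$ consist of the members whose links have at least $t$ edges. Lemma~\ref{le:few} gives $|M'|\le C_2n$. Applying Corollary~\ref{co:total} to $M'$, we obtain
$$Kn/4\le\sum_{m\in M'}|\LL(m)|\le C_1(|M'|+n)\le C_1(C_2+1)n .$$
This proves~\eqref{eq:goal}, and with it the theorem.
\end{proof}

\section{Graph Classes}\label{sec:classes}

For a graph $G$ and $A\sub V(G)$, define the hypergraph
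$$\FF(G,A)=\{N(v)\cap A : v\in V(G)\sm A\}.$$
The vertices of $A$ account for at most $|A|$ further traces. So by Theorem~\ref{th:sparse},
\begin{equation}\label{eq:reduction}
\text{if $\FF(G,A)$ is $D$-sparse for all $G\in\CC$ and all $A$, then }\ \nu_\CC(k)\le(K(D)+1)k .
\end{equation}
We identify each edge of $\FF(G,A)$ with one vertex outside $A$ that realizes it. If $\FF(G,A)$ encodes a graph, then $I$, $J$, $P$, $B$ and the set $Z$ of witnesses become five pairwise disjoint sets of vertices of $G$.

\subsection{Small classes}\label{sec:small}

Theorem~\ref{th:main} follows from~\eqref{eq:reduction} and the next lemma. The device of counting supergraphs of a spanning tree of bounded degree comes from the treatment of weakly sparse classes in~\cite{BDSZ}.

\begin{lemma}\label{le:small}
Let $c\ge1$, and let $\CC$ be a hereditary class with at most $n!\,c^n$ graphs on $[n]$ for every $n$. Put $q=\lfloor160(6c)^{10}\rfloor+1$. Then $\FF(G,A)$ is $2q$-sparse for every $G\in\CC$ and $A\sub V(G)$.
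\end{lemma}
\begin{proof}
Suppose otherwise. A graph $H$ with more than $2q|V(H)|$ edges has a subgraph of minimum degree at least $2q$, so $\FF(G,A)$ encodes a graph $H$ of minimum degree at least $2q$. Fix $I,J,P,B$ as in the definition, and a witness $z_e$ with base $b_e$ for every edge $e$ of $H$.

Join a new vertex to all vertices of odd degree in $H$, and orient each component along an Euler tour. This gives an orientation of $H$ in which every out-degree is at least $q$. Keep exactly $q$ out-edges at each vertex, and number them $1,\dots,q$. Choose a root, let $X$ be the set of vertices reachable from it along kept edges, and put $x=|X|\ge2$. The $qx$ kept edges with tails in $X$ have both ends in $X$. They contain a spanning tree $T$ of $X$ directed away from the root. Write $X=\Lambda\cup P_0$, where $\Lambda\sub 2^I$ and $P_0\sub P$.

Let $S$ be any set of $2x$ of the remaining $(q-1)x+1$ kept edges inside $X$. The number of choices is
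\begin{equation}\label{eq:choices}
\binom{(q-1)x+1}{2x}\ge\Big(\frac{q-1}{2}\Big)^{2x}\ge\Big(\frac{q^2}{16}\Big)^{x}.
\end{equation}
To each $S$ we attach a colored induced subgraph of $G$. Put $B_S=\{b_e : e\in T\cup S\}$. Fix an inclusion-minimal set $I_0\sub I$ on which the members of $\Lambda$ have distinct traces. Two members of $B_S$ that agree on $I_0$ agree on $I$, and hence differ on $J$. We may therefore fix an inclusion-minimal $J_S\sub J$ such that the members of $B_S$ have distinct traces on $I_0\cup J_S$. If the vertices of a minimal separating set are added one at a time, each of them increases the number of distinct traces. So, as in Bondy's theorem~\cite{Bo}, $|I_0|<|\Lambda|$ and $|J_S|<|B_S|$. Let
$$W_S=P_0\ \cup\ I_0\ \cup\ J_S\ \cup\ B_S\ \cup\ \{z_e : e\in T\}\ \cup\ \{z_e : e\in S\},$$
and give the six parts six different colors. Then $|W_S|\le x+3|T\cup S|\le10x$.

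Given a bijection $\pi\colon W_S\to[N]$, where $N=|W_S|$, let $\Gamma$ be the resulting colored copy of $G[W_S]$ on $[N]$. We claim that each colored graph $\Gamma$ arises from at most $xq^x$ pairs $(S,\pi)$.

First, $\Gamma$ alone determines a copy of the graph $(X,T\cup S)$ in which the edges of $T$ are marked. To see this, group the bases and witnesses according to their neighbors in $I_0$. The groups correspond bijectively to the members of $\Lambda$. For each witness there is a unique base with the same neighbors in $I_0\cup J_S$. By~\eqref{eq:witness}, a unique vertex of $P_0$ is adjacent to exactly one of the two. Join this vertex to the group of the witness, and mark the edge if the color of the witness says that it belongs to $T$.

Now specify which vertex of this copy is the root, and specify for each marked edge its number among the out-edges of its tail. There are at most $xq^x$ possibilities. Moving away from the root along marked edges, we can identify every vertex of the copy with a vertex of $X$. This reveals $S$, and hence $W_S$. It also reveals the values of $\pi$ on $P_0$, on the witnesses and on the bases. By minimality, the vertices of $I_0$ have pairwise distinct neighborhoods in $B_S$, and so do the vertices of $J_S$. Hence $\pi$ is determined on these sets as well, and the claim follows.

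Since $\CC$ is hereditary, there are at most $N!\,(6c)^N$ possibilities for $\Gamma$ on $[N]$. Each $S$ with $|W_S|=N$ comes with $N!$ bijections, so there are at most $xq^x(6c)^N$ such sets $S$. Summing over $N\le10x$ and using~\eqref{eq:choices}, we get
$$\Big(\frac{q^2}{16}\Big)^x\le10x^2q^x(6c)^{10x}\le\big(10q\,(6c)^{10}\big)^x .$$
Thus $q\le160(6c)^{10}$, contrary to the choice of $q$.
\end{proof}

\subsection{Transductions and flip-width}\label{sec:logic}

The only property of bounded expansion that we need is immediate from its definition: a class of bounded expansion cannot contain the $1$-subdivisions of graphs of arbitrarily large average degree. Bounding traces by transducing a sparse graph is also the strategy of~\cite{DEMMPT,DMMPT}. The point of Theorem~\ref{th:sparse} is that its loss does not depend on the number of vertices.

\begin{proof}[Proof of Theorem~\ref{th:logic}]
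Suppose that $\nu_\CC(k)/k$ is unbounded. By~\eqref{eq:reduction}, the hypergraphs $\FF(G,A)$ with $G\in\CC$ encode graphs $H$ of arbitrarily large average degree. Consider one such encoding. We may assume that every vertex of $P$ is a vertex of $H$. Choose a set $R\sub B$ containing, for each vertex $\ell\sub I$ of $H$, exactly one base with trace $\ell$ on $I$. Mark the sets $I,J,P,B,Z,R$ by colors, and define a graph on $R\cup P\cup Z$ by the following rules.
\begin{itemize}
\item Join $z\in Z$ to $b\in R$ if they have the same neighbors in $I$.
\item Join $z\in Z$ to $j\in P$ if some $b\in B$ has the same neighbors as $z$ in $I\cup J$, and $j$ is adjacent to exactly one of $z$ and $b$.
\end{itemize}
These rules form a first-order formula that does not depend on $G$ or $H$. By~\eqref{eq:witness}, the resulting graph is the $1$-subdivision of $H$. Such graphs contain no $K_{2,2}$. So $\CC$ has a weakly sparse transduction that does not have bounded expansion, which proves the first assertion.

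The second follows from two theorems of Toru\'nczyk~\cite{To}. Every transduction of a class of bounded flip-width has bounded flip-width, and a weakly sparse class has bounded flip-width if and only if it has bounded expansion.
\end{proof}

\subsection{Sharpness of the counting assumption}\label{sec:tight}

We use the theorem of Erd\H{o}s and Sachs~\cite{ES} that for all $d,g\ge3$ there is a $d$-regular graph of girth at least $g$ on at most $d^g$ vertices.

\begin{proof}[Proof of Theorem~\ref{th:tight}]
Choose $3\le g_3<g_4<\cdots$ so that $c(n)\ge d^7$ whenever $n\ge g_d$. Let $G_d$ be the $1$-subdivision of a $d$-regular graph of girth at least $g_d$ on at most $d^{g_d}$ vertices. Then $G_d$ has maximum degree $d$ and at most $d^{2g_d}$ vertices. Let $\CC$ consist of all graphs isomorphic to an induced subgraph of some $G_d$. If $A$ is the set of branch vertices of $G_d$, then the subdividing vertices leave $d|A|/2$ distinct traces on $A$. So $\nu_\CC(k)/k$ is unbounded.

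It remains to count the graphs in $\CC$. Up to isomorphism there are at most $4^m$ trees on $m$ vertices, and at most $8^n$ forests on $n$ vertices. A connected $m$-vertex subgraph of $G_d$ is a tree unless $m\ge g_d$. Its vertex set is covered by a walk of length less than $2m$, so for $m\ge g_d$ there are at most $d^{2g_d}d^{2m}\le d^{4m}$ such vertex sets. Hence $G_d$ has at most $d^{5m}$ isomorphism types of connected induced subgraphs on $m$ vertices. Choosing first the sizes of the components, we get at most $2^nd^{5n}\le d^{6n}$ types of induced subgraphs on $n$ vertices.

Given $n\ge g_3$, let $d$ be largest with $g_d\le n$. All $n$-vertex subgraphs of $G_{d'}$ with $d'>d$ are forests. Therefore $\CC$ has at most
$$8^n+(d-2)d^{6n}\le d^{7n}\le c(n)^n$$
isomorphism types on $n$ vertices, and each type has at most $n!$ labelings.
\end{proof}

\section{Applications}\label{sec:apps}

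In this section $\CC$ is a hereditary small class, and $K\ge1$ is given by Theorem~\ref{th:main}. Let $d\ge1$ bound the VC-dimension of the neighborhood hypergraphs of its graphs. Such a $d$ exists, since a set of size $k\ge1$ with all $2^k$ traces satisfies $2^k\le Kk$. Put $C=12dK$. Given Theorem~\ref{th:main} the arguments are standard, and they apply equally to the classes in Theorem~\ref{th:logic}.

\subsection{Finding near-twins}

Proposition~\ref{pr:twins} is the case $X=V(G)$, $w\equiv1$ of the following statement, which is an instance of Haussler's packing lemma~\cite{Ha}.

\begin{prop}\label{pr:weighted}
Let $G\in\CC$, let $w$ assign positive integer weights of total $W$ to the vertices of $G$, and let $X\sub V(G)$ with $|X|\ge2$. Then there are distinct $x,x'\in X$ with $w(N(x)\sd N(x'))\le CW/|X|$.
\end{prop}
\begin{proof}
We may assume that the vertices of $X$ have distinct neighborhoods. Replace each vertex $v$ by $w(v)$ copies. The neighborhoods of the vertices of $X$ then form a hypergraph with $|X|$ edges on $W$ vertices. It has VC-dimension at most $d$, and at most $Kk$ traces on any $k\ge1$ vertices.

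Apply Lemma~\ref{le:centers} with $\delta=\lceil2KW/|X|\rceil$, noting that $2\le\delta\le3KW/|X|$. We have $|M|\le\max\{1,KW/\delta\}\le|X|/2$. So at least $|X|/2$ edges $e$ lie outside $M$, and one of them satisfies $|e\sd m(e)|\le4d\delta\le CW/|X|$.
\end{proof}

\subsection{Shorter adjacency labels}

As in~\cite{BDSZ}, we use the reweighting method of Welzl~\cite{We} and Chazelle and Welzl~\cite{CW}.

\begin{proof}[Proof of Proposition~\ref{pr:labels}]
Let $G\in\CC$ have $n\ge2$ vertices. Start with $X=V(G)$ and $w\equiv1$. While $|X|\ge2$, take $x,x'$ as in Proposition~\ref{pr:weighted}, record the pair $xx'$, double the weight of every vertex in $N(x)\sd N(x')$, and remove $x$ from $X$. The recorded pairs form a spanning tree on $V(G)$, and the final total weight is at most
$$n\prod_{i=2}^n(1+C/i)\le n^{C+1}.$$
The weight of $v$ is doubled precisely when the recorded pair has exactly one end in $N(v)$. So for every $v$, at most $(C+1)\log n$ edges of the tree have exactly one end in $N(v)$.

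Order the vertices by their first appearance in a closed walk that traverses each edge of the tree twice. Along this order, membership in $N(v)$ changes at most $2(C+1)\log n$ times. Hence $N(v)$ is a union of at most $(C+1)\log n+1$ intervals. The label of $v$ lists its own position and the endpoints of these intervals, which takes $O(\log^2n)$ bits and determines its adjacency to any other labeled vertex.
\end{proof}

\appendix

\section{Proof of an Auxiliary Lemma}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{le:ramsey}]
Put $R=4^{2s}$ and $t=2^R$. Starting from the given hypergraph, perform the following step for $a=1,\dots,R$. The current family has at least $2^{R-a+1}\ge2$ edges, so some vertex $j_a$ belongs to some of them and not to others. Split the family according to $j_a$, keep a larger part, and let $y_a$ be an edge of the other part. At the end let $y_*$ be any remaining edge. The vertices $j_a$ are distinct, and
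$$j_a\in y_a\sd y_*,\qquad j_a\notin y_{a'}\sd y_*\quad\text{for } a'>a .$$
Color each pair $a<a'$ according to whether $j_{a'}\in y_a\sd y_*$. By Ramsey's theorem, some $2s$ indices form a monochromatic set. Renumber them $1,\dots,2s$ in increasing order, and put $\LL_0=\{y_1,\dots,y_{2s},y_*\}$ and $Q=\{j_1,\dots,j_{2s}\}$. Note that $Q\sub\bigcup\LL_0$. There are two cases.

In the first case, $(y_a\sd y_*)\cap Q=\{j_a\}$ for all $a$. Take $B_0=\{y_*\}$, $J_0=\emptyset$ and $P_0=\{j_1,\dots,j_s\}$. For $j=j_a$ use $z=y_a$ and $b=y_*$.

In the second case, $(y_a\sd y_*)\cap Q=\{j_a,j_{a+1},\dots,j_{2s}\}$ for all $a$. Take
$$B_0=\{y_2,y_4,\dots,y_{2s}\},\qquad J_0=\{j_2,j_4,\dots,j_{2s}\},\qquad P_0=Q\sm J_0 .$$
The members of $B_0$ have distinct traces on $J_0$. For $j=j_{2a-1}$ use $z=y_{2a-1}$ and $b=y_{2a}$, which differ within $Q$ exactly at $j$.
\end{proof}

\end{document}
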